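\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}
\allowdisplaybreaks

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\T{\mathcal T}
\def\e{\varepsilon}
\def\id{{\rm id}}
\def\cst{$C^*$}
\let\kappa\varkappa
\let\phi\varphi
\let\hat\widehat
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[Haar weights and non-reflexive duals]{Haar weights and non-reflexive duals of coinvolutive Hopf--von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsova defined a dual for every coinvolutive Hopf--von Neumann algebra without using a Haar weight. She proved that commutative duals, and co-commutative duals whose own dual is nonzero, come from locally compact groups, and she conjectured that every dual is reflexive. We extend both theorems by constructing a Haar weight: if $N$ is a dual, and $N$ or $\hat N$ is nonzero and has only finite-dimensional irreducible normal representations, then $N$ is the dual of a Kac algebra. We then disprove the conjecture. The type I algebra $W^*(G)$ of the unrestricted product $G=\prod_pSL_3(\Q_p)$ is the dual of a commutative algebra, and its own dual is zero. Finally, we show that the \cst-version of the construction has the same range, so the conjecture fails there as well.
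\end{abstract}

\maketitle

\section{Introduction}

The Pontryagin dual of a locally compact abelian group is defined by its characters alone, and the existence of a Haar measure on it is a theorem. For Kac algebras \cite{enock} and locally compact quantum groups \cite{kv} the order is reversed: the Haar weight is an axiom, and the dual is built from it. The weight can be derived from other axioms in special cases, notably for compact quantum groups \cite{woron-cqg,vandaele}.

Several theories define the dual differently. That of multiplicative unitaries \cite{baaj,woron} starts from a regular representation. Kirchberg \cite{kirchberg} and Kustermans \cite{kustermans} use all unitary corepresentations, and recover the initial object from its dual when a Haar weight is available.

Kuznetsova \cite{kuz} assigned a dual $\hat M$ to an arbitrary coinvolutive Hopf--von Neumann algebra $M$. An algebra is called {\it reflexive} if it is isomorphic to its second dual. Duals of Kac algebras are reflexive, and her main results give two converses for an algebra $N=\hat M$. If $N$ is nonzero and commutative, then $N\simeq C_0(G)^{**}$ for a locally compact group $G$. If $N$ is co-commutative and $\hat N\ne\{0\}$, then $N\simeq W^*(G)$ \cite[Theorems 7.4 and 7.6]{kuz}. On this evidence she conjectured that every dual is reflexive. The conjecture is repeated in \cite{kuz2}, where the construction is extended to unbounded coinvolutions and it is observed that all known duals come from locally compact quantum groups. We know of no later progress on it.

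In this paper we extend the two converses and settle the conjecture.

In Section \ref{sec-haar} we prove (Theorems \ref{finite} and \ref{cofinite}) that {\it if $N$ is a dual, and one of the algebras $N$, $\hat N$ is nonzero and has only finite-dimensional irreducible normal representations, then $N$ is the dual of a Kac algebra and is therefore reflexive}. The hypothesis holds for every finite von Neumann algebra; no bound on the dimensions and no separability is assumed. The two theorems of \cite{kuz} treat dimension one, where the spectrum is a group and Haar's theorem applies. In higher dimensions the Haar weight has to be constructed. We start from covering numbers, as Haar and Weil did for groups (for hypergroups see \cite{chapovsky}), and obtain invariance by comparing an optimal covering with a nearly optimal packing.

In Section \ref{sec-example} we show (Theorems \ref{dual-is-WG} and \ref{false}) that {\it for the unrestricted product $G=\prod_pSL_3(\Q_p)$, the algebra $N=W^*(G)$ is the dual of a commutative algebra with separable predual, and $\hat N=\{0\}$}. So the conjecture is false. This $N$ is of type I and co-commutative. Hence ``finite'' cannot be replaced by ``type I'' in our first result, and the hypothesis $\hat N\ne\{0\}$ cannot be removed from \cite[Theorem 7.6]{kuz}. The example uses three subgroups, any two of which generate a Heisenberg group. This configuration comes from the work of Ershov and Jaikin-Zapirain \cite{ej} on property (T), which develops a method of Dymara and Januszkiewicz \cite{dj}.

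In Section \ref{sec-cstar} we prove that {\it every dual is the dual of the enveloping von Neumann algebra of a coinvolutive \cst-bialgebra} (Theorem \ref{range}). This carries the counterexample over to the \cst-version of the theory.

One question remains open. We do not know whether a dual $N$ with $\hat N\ne\{0\}$ must be reflexive when no assumption is made on its representations.

\section{Definitions and notations}

\begin{nots}
Representations of involutive algebras are *-representations. We write $\otimes$ for the minimal tensor product of \cst-algebras and $\bar\otimes$ for the von Neumann tensor product. For a Banach *-algebra $A$, $C^*(A)$ is its \cst-envelope and $W^*(A)=C^*(A)^{**}$. For a topological group $G$, $W^*(G)$ is the von Neumann algebra generated by the sum of all cyclic continuous unitary representations, with $\Delta(g)=g\otimes g$ and $\kappa(g)=g^{-1}$. Statements of \cite{kuz} are numbered as in its arXiv version.
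\end{nots}

\begin{definition}
A {\it coinvolutive Hopf--von Neumann algebra} is a von Neumann algebra $M$, possibly zero, with an injective normal unital coassociative *-homomorphism $\Delta:M\to M\bar\otimes M$ and a *-antiautomorphism $\kappa$ satisfying $\kappa^2=\id$ and $(\kappa\otimes\kappa)\Delta=\theta\Delta\kappa$, where $\theta$ is the flip.
\end{definition}

The predual $M_*$ is a Banach *-algebra with $\mu*\nu=(\mu\otimes\nu)\Delta$ and $\mu^*(a)=\overline{\mu(\kappa(a^*))}$. A representation $\pi$ of $M_*$ on $H$ is {\it unitary} if $\pi(\mu)=(\mu\otimes\id)U$ for a unitary $U\in M\bar\otimes B(H)$, its {\it generator}. Equivalently, its coefficients $\pi_{ij}\in M$ in an orthonormal basis satisfy
\begin{equation}\label{unitary}
\sum_k\pi_{ki}^*\pi_{kj}=\sum_k\pi_{ik}\pi_{jk}^*=\delta_{ij}
\end{equation}
ultraweakly \cite[\S3]{kuz}. Subrepresentations of unitary representations are unitary. By \eqref{unitary}, the coefficients of a nonzero unitary representation cannot all lie in a proper weakly closed ideal of $M$.

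\begin{definition}[\cite{kuz}]
Let $M_*^\times$ be the intersection of the kernels of all irreducible non-unitary representations of $M_*$. Write the weakly closed ideal of $M$ generated by $(M_*^\times)^\perp$ as $(1-z_M)M$, with $z_M$ a central projection. Put $M_*^0=M_*^\times$ if $z_M\ne0$, and $M_*^0=\{0\}$ otherwise. The {\it dual} of $M$ is $\hat M=W^*(M_*^0)$.
\end{definition}

We will use the following results of \cite[\S\S5--6, Propositions 7.1--7.3]{kuz}. For (iii) see also \cite[\S6]{kustermans}, where the generator of $\Phi_Q$ appears as the universal corepresentation.

\begin{prop}\label{known}
Suppose that $M_*^0\ne\{0\}$, and put $B=C^*(M_*^0)$.
\begin{enumerate}
\item[(i)] The canonical map $M_*^0\to\hat M$ extends to a representation $\Phi_M:M_*\to\hat M$ with a unitary generator $U\in M\bar\otimes\hat M$. The unitary representations of $M_*$ are exactly the compositions of $\Phi_M$ with normal unital representations of $\hat M$. The map $\hat\Phi_M:\hat M_*\to M$, $\omega\mapsto(\id\otimes\omega)U$, is an injective *-homomorphism.
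\item[(ii)] $\hat M$ is a coinvolutive Hopf--von Neumann algebra with $(\id\otimes\Delta)U=U_{12}U_{13}$ and $\kappa\Phi_M(\mu)=\Phi_M(\mu\circ\kappa)$. Moreover, $\kappa(B)=B$.
\item[(iii)] Let $K$ be a Kac algebra and $K^\circ$ its Kac dual, with the order of the comultiplication as in {\rm(ii)}. Then $Q=\hat K$ equals $W^*(K_*)$, $\hat Q\simeq\hat{K^\circ}$, and $Q$ is reflexive. Under this isomorphism $K_*$ is an ideal of $\hat Q_*$ whose annihilator is a proper ideal of $\hat Q$, and $\hat\Phi_Q$ extends $\Phi_K$.
\item[(iv)] Let $N=\hat M$ and $Q=\hat N$, and suppose that all iterated duals of $N$ are nonzero. There are normal *-homomorphisms $D:\hat Q\to N$ and $E:N\to\hat Q$, preserving $\Delta$ and $\kappa$, such that $D\Phi_Q=\hat\Phi_N$, $E$ is unital and $DE=\id$.
\end{enumerate}
\end{prop}

\section{The dual \cst-algebra}

In this section and the next, $M_*^0\ne\{0\}$, $B=C^*(M_*^0)$ and $\Phi=\Phi_M$. The unitary representation $\mu\mapsto\mu(1)$ gives a character $\e$ of $B$. By Proposition \ref{known}(ii), it is a counit for $\Delta$, and $\e\kappa=\e$.

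The use of Dini's theorem in the following proof is taken from \cite{vvd} and \cite[\S8]{kuz}.

\begin{lm}\label{cancel}
$\Delta(B)(1\otimes B)$ and $\Delta(B)(B\otimes1)$ are total subsets of $B\otimes B$.
\end{lm}
\begin{proof}
Put $z=z_M$ and $J=zM_*\subset M_*^0$. Since $M_*^\times$ is an ideal, all slices of $\Delta(a)$ lie in $(M_*^\times)^\perp$ whenever $a$ does. So $(1\otimes z)\Delta(a)=(z\otimes1)\Delta(a)=0$ for these $a$. The same then holds on the weakly closed ideal that they generate, which means that $J$ is an ideal of $M_*$. No irreducible representation of $B$ vanishes on $\Phi(J)$, since its coefficients would lie in $(1-z)M$. Hence the ideal $\overline{\Phi(J)}$ equals $B$.

Represent $zM$ faithfully and normally on a Hilbert space, and write the unitary $(z\otimes1)U$ as a matrix $(u_{ij})$. Its entries form a total subset of $B$, and $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. For $b\in B$, the series $\sum_kb^*u_{kj}^*u_{kj}b$ and $\sum_kb^*u_{jk}u_{jk}^*b$ converge weakly to $b^*b$. By Dini's theorem on the quasi-state space they converge in norm. The rows $(u_{ik})_k$ and $(\Delta(u_{ik}))_k$ have norm one, so the series
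$$
\Delta(u_{ij})(1\otimes b)=\sum_ku_{ik}\otimes u_{kj}b,\qquad
u_{ij}\otimes b=\sum_k\Delta(u_{ik})(1\otimes u_{jk}^*b)
$$
converge in norm too. This proves the claim for the first set. For the second, apply $\theta(\kappa\otimes\kappa)$ and take adjoints.
\end{proof}

Thus $\Delta:B\to M(B\otimes B)$ is non-degenerate. Every functional on $B$ has the form $\omega(\cdot\,b)$ by Cohen's factorization theorem, so the maps
$$
L_\alpha=(\alpha\otimes\id)\Delta,\qquad R_\alpha=(\id\otimes\alpha)\Delta,\qquad\alpha\in B^*,
$$
send $B$ to $B$. Put $\check\alpha=\alpha\circ\kappa$. Every $L_\alpha$ commutes with every $R_\beta$, and
\begin{gather*}
(\alpha*\beta)(b)=\beta(L_\alpha b)=\alpha(R_\beta b),\qquad L_\beta L_\alpha=L_{\alpha*\beta},\qquad R_\alpha R_\beta=R_{\alpha*\beta},\\
\kappa R_\alpha=L_{\check\alpha}\kappa,\qquad(\alpha*\beta)\circ\kappa=\check\beta*\check\alpha .
\end{gather*}

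Let $x$ be a non-degenerate representation of $B$ on a space $H_x$ of finite dimension $d_x$. We put $t_x={\rm Tr}\circ x/d_x$ and $x\times y=(x\otimes y)\Delta$. The conjugate representation acts on $\bar H_x$ by $\bar x(b)\bar\xi=\overline{x(\kappa b)^*\xi}$. Then $t_x*t_y=t_{x\times y}$ and $\check t_x=t_{\bar x}$. We need Frobenius reciprocity in the following form.

\begin{lm}\label{frob}
Let $x,y,u$ be finite-dimensional non-degenerate representations of $B$.
\begin{enumerate}
\item[(i)] Both $x\times\bar x$ and $\bar x\times x$ contain $\e$.
\item[(ii)] If an operator commutes with $y\times x$, then its partial trace over $H_y$ commutes with $x$.
\item[(iii)] There is a linear bijection $S\mapsto S'$ from $B(H_u,\bar H_x\otimes H_y)$ to $B(H_x\otimes H_u,H_y)$ which preserves the Hilbert--Schmidt norm, maps intertwiners onto intertwiners, and satisfies, for $a\in B$,
$$
\big((1\otimes y(a))S\big)'=y(a)S',\qquad\big((\bar x(\kappa a)\otimes1)S\big)'=S'(x(a)\otimes1).
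$$
\end{enumerate}
\end{lm}
\begin{proof}
If $x\Phi$ has coefficients $x_{ij}$ in a basis $(e_i)$, then $\bar x\Phi$ has coefficients $\kappa(x_{ji})=x_{ij}^*$. By \eqref{unitary}, $v_x=\sum e_i\otimes\bar e_i$ is an intertwiner from $\e$ to $x\times\bar x$. The same applies to $\bar x$, which gives (i). The partial trace of $T$ is $(v_{\bar y}^*\otimes1)(1\otimes T)(v_{\bar y}\otimes1)$, which gives (ii). For (iii), put $S'=(v_x^*\otimes1)(1\otimes S)$. This rearranges the matrix entries of $S$, and the inverse map is $S=(1\otimes S')(v_{\bar x}\otimes1)$. The last formula follows from $v_x^*(1\otimes\bar x(\kappa a))=v_x^*(x(a)\otimes1)$.
\end{proof}

\section{Construction of a Haar weight}\label{sec-haar}

Up to Theorem \ref{finite} we assume that {\it all irreducible representations of $B$ are finite-dimensional}. Let $Z$ be the centre of $B$, let $\T$ be the cone of bounded positive traces on $B$, and let $\T_1$ consist of those of norm at most one. The cone $\T$ is stable under convolution and under $\alpha\mapsto\check\alpha$. As $B$ is of type I, the extreme points of $\T_1$ are $0$ and the $t_x$ with $x$ irreducible. So $\T_1$ is their weak* closed convex hull.

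\begin{lm}\label{centre}
\begin{enumerate}
\item[(i)] $L_\alpha Z\subset Z$ for every $\alpha\in\T$.
\item[(ii)] If $0\ne b\in B_+$ and $x$ is irreducible, then $x(L_{t_y}b)\ne0$ for some finite-dimensional $y$.
\item[(iii)] No irreducible representation of $B$ vanishes on $Z$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) For $\alpha=t_y$ this is Lemma \ref{frob}(ii). In general, $L_\alpha z\in Z$ means that $\alpha(R_\omega z)=0$ for all $\omega\in Z^\perp$. This condition on $\alpha$ is linear and weak* closed.

(ii) Take an irreducible $x'$ with $x'(b)\ne0$, and put $y=x'\times\bar x$. Then $y\times x$ contains $x'$, so $t_x(L_{t_y}b)=t_{y\times x}(b)>0$.

(iii) The spectrum of $B$ is a Baire space, and the representations of dimension at most $n$ form a closed subset \cite[3.4.13, 3.6.3]{dixmier}. So the dimension is bounded on a nonempty open set. The points of this set where it is largest form an open set, which corresponds to a nonzero homogeneous ideal. Such an ideal is the algebra of sections of a locally trivial matrix bundle \cite{fell}. Its centre is nonzero and is contained in $Z$. Now apply (i) and (ii) to a nonzero $b\in Z_+$.
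\end{proof}

\begin{nots}
Write $Z=C_0(Y)$, $Z_c=C_c(Y)$ and $B_c=Z_cB$. By Lemma \ref{centre}(iii), the functions $f\in Z_c$ with $0\le f\le1$ form an approximate unit of $B$. An irreducible representation $x$ determines a point $[x]\in Y$, and every point arises in this way. We write $f(x)$ for $f([x])$ and put $o=[\e]$. A state $\omega$ is called {\it finite} if $\omega\le c\,t_y$ for some $c>0$ and some finite-dimensional $y$. Pure states are finite.
\end{nots}

The restrictions to $Z$ of the elements of $\T_1$ form a compact convex set containing $0$ and all characters. Hence every positive functional on $Z$ extends to an element of $\T$. Also, by Lemma \ref{centre} and compactness, for $0\le f\in Z_c$ and $0\ne g\in Z_+$ there are $c>0$ and a finite-dimensional $y$ with
\begin{equation}\label{cover}
f\le c\,L_{t_y}g .
\end{equation}

\begin{lm}\label{support}
Let $\omega$ be a finite state and $b\in B_c$. Then $L_\omega b\in B_c$, and $b\,L_{\check\omega}f=b$ for every $f\in Z_c$ equal to $1$ on a sufficiently large compact set.
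\end{lm}
\begin{proof}
Let $\omega\le c\,t_y$, so that $\omega$ factors through $y$ and $\check\omega$ through $\bar y$. Choose $0\le f'\in Z_c$ with $f'b=b$. Let $x,x'$ be irreducible, with $x'(b)\ne0$. By Lemma \ref{frob}(iii), $x'\subset y\times x$ if and only if $x\subset\bar y\times x'$. In this case $d_x\le d_yd_{x'}$, and so
$$
(L_{t_y}f')(x)=t_{y\times x}(f')\ge\frac{d_{x'}}{d_yd_x}\ge d_y^{-2}.
$$
Let $f=1$ on the compact set $Y'=\{L_{t_y}f'\ge d_y^{-2}\}$. If $[x]\notin Y'$, then $(y\times x)(b)=0$; hence $L_\omega b=fL_\omega b$. If $x'(b)\ne0$, then $(\bar y\times x')(f)=1$; hence $bL_{\check\omega}f=b$.
\end{proof}

Several representations may lie over $o$. They form a compact quantum subgroup, and after averaging over it the elements of $B$ become uniformly continuous with respect to neighbourhoods of $o$.

\begin{lm}\label{uniform}
There are a tracial state $h$ on $B$ and a \cst-subalgebra $B_o\supset Z$ of $B$, invariant under all $L_\omega$, with the following properties.
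\begin{enumerate}
\item[(i)] $R_h(B)\subset B_o$, and $R_hz=z$, $R_h(zb)=zR_hb$ for $z\in Z$, $b\in B$.
\item[(ii)] For $a\in B_o$ and $\delta>0$ there is a neighbourhood $O$ of $o$ such that $\|(x\times u)(a)-x(a)\otimes1\|\le\delta$ for all irreducible $x,u$ with $[u]\in O$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $I$ be the closed ideal generated by $\{z\in Z:z(o)=0\}$, and let $q:B\to C=B/I$ be the quotient map. The algebra $C$ is unital, and its irreducible representations are the $u$ with $[u]=o$. For such $u$, an irreducible $x$ and $z\in Z$, Lemma \ref{centre}(i) gives
$$
t_{x\times u}(z)=(L_{t_x}z)(o)=\e(L_{t_x}z)=z(x).
$$
Applying this also to $z^*z$, we get $(x\times u)(z)=z(x)1$. So $Z$ is contained in the \cst-algebra
$$
B_o=\{a\in B:(\id\otimes q)\Delta(a)=a\otimes1\}.
$$
An element $a$ belongs to $B_o$ exactly when $R_\alpha a=a$ for all states $\alpha$ that factor through $C$. Hence $B_o$ is invariant under all $L_\omega$.

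Since $Z\subset B_o$, the map $(q\otimes q)\Delta$ vanishes on $I$ and defines a comultiplication on $C$. By Lemma \ref{cancel}, $C$ is a compact quantum group, so it has a Haar state \cite{woron-cqg,vandaele}. This state is a trace, because the tracial states of $C$ form a faithful family \cite[Appendix]{soltan}. Let $h$ be its composition with $q$. Then (i) follows from $Z\subset B_o$ and from $R_\alpha R_h=R_{\alpha*h}=R_h$ for the states $\alpha$ above.

For (ii), take $f\in Z_c$ equal to $1$ near $o$. The element $(\Delta(a)-a\otimes1)(1\otimes f)$ lies in $B\otimes B$ and is annihilated by $\id\otimes q$. As $B$ is nuclear, it lies in $B\otimes I$. So it is within $\delta/2$ of a finite sum $\sum b_l\otimes z_lb_l'$ with $z_l\in Z$, $z_l(o)=0$. Choose $O$ on which $f=1$ and all $z_l$ are small enough.
\end{proof}

For $g\in Z_+$ with $\kappa g=g$, define the {\it potential} of $\alpha\in B^*$ by $P\alpha=L_{\check\alpha}g=\kappa R_\alpha g$. On a group this is the function $t\mapsto\int g(s^{-1}t)\,d\alpha(s)$. We have
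\begin{equation}\label{potential}
\beta(P\alpha)=\alpha(P\beta),\qquad P(\omega*\alpha)=L_{\check\omega}P\alpha,\qquad P(\T)\subset Z_+ .
\end{equation}
If $g$ has small support, the first identity remains almost true when a factor $a\in B_o$ is inserted.

\begin{lm}\label{symmetry}
Let $F\subset B_o$ be finite and $\delta>0$. There is a nonzero $g\in Z_+$ with $\kappa g=g$ such that
\begin{equation}\label{almost}
|\beta(a\,P\alpha)-\alpha(a\,P\beta)|\le\delta\,\beta(P\alpha')
\end{equation}
whenever $a\in F+\C1$, $\alpha',\beta\in\T$ and $0\le\alpha\le\alpha'$.
\end{lm}
\begin{proof}
By \eqref{potential} it suffices to consider $a\in F$. Choose $O$ as in Lemma \ref{uniform}(ii) for all $a\in F$. Put $g=g_1\kappa(g_1)$, where $g_1\in Z_+$ is supported in $O$ and $g_1(o)=1$. Then $g(o)=1$. Let $r=1\otimes a-\kappa(a)\otimes1$.

For irreducible $x,y$, decompose $\bar x\times y$ into irreducible representations $u_l$ by isometric intertwiners $S_l$, so that $(\bar x\times y)(g)=\sum g(u_l)S_lS_l^*$. By Lemma \ref{frob}(iii),
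$$
\big((\bar x\otimes y)(r)S_l\big)'=y(a)S_l'-S_l'(x(a)\otimes1)=S_l'\big((x\times u_l)(a)-x(a)\otimes1\big).
$$
So $\|(\bar x\otimes y)(r)S_l\|_2\le\delta\|S_l\|_2$ whenever $g(u_l)\ne0$. Summing over $l$ gives
$$
(\check\alpha'\otimes\beta)(r\Delta(g)r^*)\le\delta^2(\check\alpha'\otimes\beta)(\Delta(g))=\delta^2\beta(P\alpha')
$$
for $\alpha'=t_x$, $\beta=t_y$. The slices of $\Delta(g)$ and of $r\Delta(g)r^*$ lie in $B$, so both sides are separately weak* continuous in $\alpha'$ and $\beta$. The inequality therefore holds for all $\alpha',\beta\in\T$.

The left side of \eqref{almost} equals $|(\check\alpha\otimes\beta)(r\Delta(g))|$. By the Cauchy--Schwarz inequality its square is at most $(\check\alpha\otimes\beta)(r\Delta(g)r^*)\cdot(\check\alpha\otimes\beta)(\Delta(g))$. It remains to use $\alpha\le\alpha'$.
\end{proof}

The next lemma is the main step. Fix a nonzero $f_0\in Z_c$ with $0\le f_0\le1$.

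\begin{lm}\label{net}
There is a net $(\beta_i)$ in $\T$ such that $\beta_i(f_0)=1$ and $\beta_i(L_\omega a-a)\to0$ for every $a\in B_o\cap B_c$ and every finite state $\omega$.
\end{lm}
\begin{proof}
It is enough to make $|\beta(L_\omega a-a)|/\beta(f_0)$ arbitrarily small for finitely many given pairs $(a,\omega)$ with $0\le a\le1$. By Lemma \ref{support}, there is $f\in Z_c$, $0\le f\le1$, with $ff_0=f_0$ and $af=a=aL_{\check\omega}f$ for all these pairs. By \eqref{cover}, $f\le c_0L_{t_v}f_0$ for some $c_0$ and $v$. Now let $\delta>0$. Choose $g$ by Lemma \ref{symmetry} for the set $F$ consisting of $f_0$ and all the given $a$ and $L_\omega a$.

{\it Packing and covering.} Consider
$$
\lambda=\sup\{\beta(f):\beta\in\T,\ P\beta\le1\}.
$$
Clearly $\lambda>0$. By \eqref{cover}, $f\le P\gamma_0$ for some $\gamma_0\in\T$. Then $\beta(f)\le\gamma_0(P\beta)$, so $\lambda<\infty$. Multiplying $g$ by a constant, which does not affect \eqref{almost}, we arrange that $\lambda=1$.

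We claim that $P\gamma\ge f$ for some $\gamma\in\T_1$. By \eqref{potential}, $P$ is weak*-to-weak continuous, so $P(\T_1)-Z_+$ is a closed convex set of real functions in $Z$. If it did not contain $f$, some functional would be strictly larger at $f$ than its supremum on this set. This functional is positive, so it extends to $\beta\in\T$. Then
$$
\beta(f)>\sup_{\gamma\in\T_1}\beta(P\gamma)=\sup_{\gamma\in\T_1}\gamma(P\beta)=\|P\beta\|,
$$
which contradicts $\lambda=1$. We may thus fix $\beta,\gamma\in\T$ with
$$
P\beta\le1,\qquad\beta(f)\ge1-\delta,\qquad P\gamma\ge f,\qquad\|\gamma\|\le1 .
$$

{\it The upper bound.} Let $\omega\le c\,t_y$ be any finite state, and let $b\in F+\C1$, $b\ge0$. By \eqref{potential}, the potentials of $\omega*\beta$ and $t_y*\beta$ are at most $1$. Apply \eqref{almost} to the functional $\omega*\beta\le c\,t_y*\beta$ and the trace $\gamma$:
\begin{equation}\label{one}
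(\omega*\beta)(bf)\le(\omega*\beta)(bP\gamma)\le\gamma\big(bP(\omega*\beta)\big)+c\delta\le\gamma(b)+c\delta .
\end{equation}
Taking $\omega=\e$, $c=1$, and $1-b$ in place of $b$, we obtain
\begin{equation}\label{two}
\gamma(b)\le\beta(bf)+\|\gamma\|-\beta(f)+\delta\le\beta(b)+2\delta,\qquad b\in F .
\end{equation}
If $b\in F$ and $bf=b$, then \eqref{one} and \eqref{two} give
\begin{equation}\label{three}
\beta(L_\omega b)\le\beta(b)+(c+2)\delta .
\end{equation}

{\it The lower bound.} Let $(a,\omega)$ be one of the given pairs. We have $P(\omega*\gamma)\ge L_{\check\omega}f$ and $\beta(P(t_y*\gamma))=(t_y*\gamma)(P\beta)\le1$. Apply \eqref{almost} to $\omega*\gamma\le c\,t_y*\gamma$ and the trace $\beta$, and then \eqref{two} to $L_\omega a$:
\begin{align*}
\beta(a)=\beta(aL_{\check\omega}f)&\le\beta\big(aP(\omega*\gamma)\big)\le(\omega*\gamma)(aP\beta)+c\delta\\
&\le\gamma(L_\omega a)+c\delta\le\beta(L_\omega a)+(c+2)\delta .
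\end{align*}
Together with \eqref{three} this gives $|\beta(L_\omega a-a)|\le(c+2)\delta$.

Finally, \eqref{three} with $b=f_0$ and $\omega=t_v$ gives $1-\delta\le\beta(f)\le c_0(\beta(f_0)+3\delta)$. The constant $c_0$ does not depend on $\delta$, so $\beta(f_0)$ stays bounded away from zero as $\delta\to0$.
\end{proof}

\begin{prop}\label{haar}
There is a faithful densely defined lower semicontinuous trace $\phi$ on $B$ such that $\phi(L_\omega b)=\phi(b)$ for all states $\omega$ and all $b\in B_+$.
\end{prop}
\begin{proof}
By \eqref{cover} and Lemma \ref{net}, $\limsup\beta_i(f)<\infty$ for $0\le f\in Z_c$. If $fb=b$, then $|\beta_i(R_hb)|\le\|b\|\beta_i(f)$. Passing to a universal subnet, we can define
$$
\phi(b)=\lim\beta_i(R_hb)=\lim(\beta_i*h)(b),\qquad b\in B_c .
$$
This functional is positive and tracial, and $\phi(f_0)=1$. Since $R_hb\in B_o\cap B_c$ and $R_h$ commutes with $L_\omega$, we have $\phi(L_\omega b)=\phi(b)$ for $b\in B_c$ and finite $\omega$. For $f\in Z_c$, $0\le f\le1$, the bounded traces $\phi_f=\phi(f\,\cdot)$ form an increasing net. Their supremum extends $\phi$ to a densely defined lower semicontinuous trace on $B$.

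Let $0\le b\in B_c$ and $m_f=R_{\phi_f}b$. For every state $\omega$, the net $\omega(m_f)$ increases to $\phi(L_\omega b)$. For pure $\omega$ this limit is $\phi(b)$; in particular $m_f\le\phi(b)1$. For $s\in B$, consider the function
$$
\omega\mapsto\inf_f\omega\big(s^*(\phi(b)1-m_f)s\big)
$$
on the quasi-state space. It is nonnegative, affine and upper semicontinuous. It vanishes at the extreme points, since $\omega(s^*\cdot s)$ is a multiple of a pure state when $\omega$ is pure. By Bauer's maximum principle it is zero. Every state has the form $\omega(s^*\cdot s)$, by Cohen's theorem in its GNS space. Hence $\phi(L_\omega b)=\phi(b)$ for all states $\omega$. For an arbitrary $b\in B_+$, apply this to the increasing net $fb$ and use lower semicontinuity.

The set $\{b:\phi(b^*b)=0\}$ is a proper closed ideal, so it is annihilated by an irreducible representation $x$. If $b\ge0$ and $\phi(b)=0$, then all $L_{t_y}b$ lie in this ideal. By Lemma \ref{centre}(ii), $b=0$.
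\end{proof}

\begin{tm}\label{finite}
Let $N\ne\{0\}$ and $N\simeq\hat M$ for some $M$. Suppose that all irreducible normal representations of $N$ are finite-dimensional, as is the case when $N$ is finite. Then $C^*(M_*^0)$ is the reduced \cst-algebra of a co-amenable Kac algebra with tracial Haar weights, and $N\simeq\hat K$ for its Kac dual $K$. In particular, $N$ is reflexive.
\end{tm}
\begin{proof}
The hypothesis says that the irreducible representations of $B$ are finite-dimensional. By Proposition \ref{haar}, $\phi$ is a faithful left invariant trace, and $\phi\circ\kappa$ is a right invariant one. Traces are KMS weights, and the density conditions hold by Lemma \ref{cancel}. So $(B,\Delta)$ is a reduced \cst-algebraic quantum group \cite[Definition 4.1]{kv}.

Both modular groups are trivial. The relation $\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta$ of \cite{kv} shows that the scaling group $\tau$ is trivial too. A locally compact quantum group with trivial scaling group and equal modular groups is a Kac algebra (see \cite{vv}). Its antipode sends $(\mu\otimes\id)U$ to $(\mu\otimes\id)(U^*)$, as for every unitary corepresentation \cite[Theorem 1.6]{woron}. The latter element is $\Phi(\mu\circ\kappa)$, so the antipode is $\kappa$.

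Since $B$ has the bounded counit $\e$, this quantum group is co-amenable, and $B$ coincides with its universal \cst-algebra \cite[Theorem 3.1]{bt}. That algebra is $C^*(K_*)$, where $K$ is the Kac dual \cite{kustermans}. Hence $N\simeq W^*(K_*)=\hat K$, and Proposition \ref{known}(iii) applies.
\end{proof}

\begin{tm}\label{cofinite}
Let $N\simeq\hat M$ for some $M$. Suppose that $\hat N\ne\{0\}$ and that all irreducible normal representations of $\hat N$ are finite-dimensional. Then $N$ is isomorphic to the dual of a Kac algebra. In particular, $N$ is reflexive.
\end{tm}
\begin{proof}
By Theorem \ref{finite}, we can identify $Q=\hat N$ with $\hat K$ for a Kac algebra $K$. All its iterated duals are nonzero, so we have the maps $D$ and $E$ of Proposition \ref{known}(iv). Their preadjoints satisfy $\hat\Phi_QD_*=\Phi_N$ and $E_*D_*=\id$.

Since $E$ is unital, the representation $\Phi_NE_*:\hat Q_*\to Q$ is unitary. By Proposition \ref{known}(iii), it is therefore non-degenerate on the ideal $K_*$. On this ideal it equals $\psi\Phi_K$ for a normal unital *-homomorphism $\psi:Q\to Q$. A representation is determined by a non-degenerate restriction to an ideal, so $\Phi_NE_*=\psi\hat\Phi_Q$. Composing with $D_*$ gives $\Phi_N=\psi\Phi_N$, whence $\psi=\id$. Thus $\hat\Phi_QD_*E_*=\hat\Phi_Q$, and $ED=\id$ because $\hat\Phi_Q$ is injective. So $N\simeq\hat Q\simeq\hat{K^\circ}$.
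\end{proof}

\section{Representations of a measure algebra}\label{sec-example}

Let $G=\prod_pSL_3(\Q_p)$, where $p$ runs over all primes, with the product topology. This is a Polish group which is not locally compact. Put $G_n=\prod_{p>n}SL_3(\Q_p)$.

\begin{nots}
Let $k=\prod_p\Z_p$ and $\varpi=(p)_p\in k$, and let $1_n\in k$ be the indicator of the primes $p>n$. We view $G$ as $SL_3(\prod_p\Q_p)$ and write $e_{ij}(a)$ for the elementary matrices. For $a\in k$ put
$$
x_1(a)=e_{12}(a),\qquad x_2(a)=e_{23}(a),\qquad x_3(a)=e_{31}(\varpi^{-1}a).
$$
Let $X_i=x_i(k)$, with Haar probability measure $m_i$. For $(i,j)=(1,2),(2,3),(3,1)$, let $X_{ij}$ be the group generated by $X_i$ and $X_j$.
\end{nots}

The group $X_{ij}$ is compact. It is $k^3$ with the product
$$
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'),
$$
where $x_i(a)=(a,0,0)$ and $x_j(b)=(0,b,0)$.

\begin{lm}\label{heis}
The measure $m_i*m_j*m_i*m_j*m_i$ is absolutely continuous with respect to the Haar measure of $X_{ij}$.
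\end{lm}
\begin{proof}
With $s_l=a_1+\dots+a_l$ we have
$$
x_i(a_1)x_j(b_1)x_i(a_2)x_j(b_2)x_i(a_3)=(s_3,\ b_1+b_2,\ s_1b_1+s_2b_2).
$$
If the $a_l$ and $b_l$ are independent and Haar distributed in $k$, then so are the $s_l$ and $b_l$. The $p$-component of the ideal $kb_1+kb_2$ is almost surely nonzero, and it differs from $\Z_p$ with probability $p^{-2}$. By the Borel--Cantelli lemma this ideal is almost surely open. Given $b_1,b_2$, the first and third coordinates are Haar distributed in $k\times(kb_1+kb_2)$, so their law is almost surely absolutely continuous in $k^2$. The second coordinate is Haar distributed, and Fubini's theorem completes the proof.
\end{proof}

Let $k_0$ be the subring of $k$ generated by $1$, $\varpi$ and $\bigoplus_p(\Q\cap\Z_p)$. Let $\Lambda$ be the countable group generated by the three groups $x_i(k_0)$. By the relation $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$, the groups $e_{12}(\Q\cap\Z_p)$, $e_{23}(\Q\cap\Z_p)$ and $e_{31}(\Q\cap p^{-1}\Z_p)$ generate $SL_3(\Q)$. Hence, for every $n$,
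$$
\Lambda=\Big(\prod_{p\le n}SL_3(\Q)\Big)\times\Lambda_n,
$$
where $\Lambda_n\subset G_n$ is generated by the groups $x_i(1_nk_0)$. So $\Lambda$ is dense in $G$. It also meets each of the six groups $X_i$, $X_{ij}$ in a dense subgroup.

\begin{lm}\label{extend}
Let $\rho$ be a unitary representation of $\Lambda$ on $H$ which is strongly continuous on each $x_i(k_0)$. Then $\rho$ extends to a continuous representation of $G$, and the vectors fixed by some $G_n$ are dense in $H$.
\end{lm}
\begin{proof}
The group $\Gamma=EL_3(\Z[t])$ is generated by $e_{12}(1)$, $e_{23}(1)$, $e_{31}(1)$, $e_{31}(t)$. It has property (T), by a theorem of Shalom and Vaserstein; see \cite[Theorem 1.1]{ej}. So in every unitary representation, the distance from a vector to the $\Gamma$-fixed vectors is at most a fixed constant times its largest displacement by these generators.

The substitution $1\mapsto1_n$, $t\mapsto1_n\varpi^{-1}$ gives a homomorphism $\Gamma\to\Lambda_n$ which sends the generators to $x_1(1_n)$, $x_2(1_n)$, $x_3(1_n\varpi)$, $x_3(1_n)$. These elements tend to the identity as $n\to\infty$. A vector fixed by them is fixed by $\Lambda_n$, since $1_n\Z$ is dense in $1_nk$. Thus the spaces $H_n$ of $\Lambda_n$-fixed vectors have dense union in $H$. Each $H_n$ is invariant, and $\Lambda$ acts on it through $\prod_{p\le n}SL_3(\Q)$.

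On the $p$-th factor, $\rho$ is $p$-adically continuous on $e_{12}(\Q)$, and by conjugation on every $e_{ij}(\Q)$. By Gaussian elimination, a matrix near the identity is a product of a fixed number of elementary matrices, whose parameters are rational functions of its entries, regular at the identity. So $\rho$ is continuous on this factor. It follows that $\rho$ is continuous in the topology of $G$ on each $H_n$, and hence on $H$. As $\Lambda$ is dense, $\rho$ extends continuously to $G$. The extension of $\rho$ is trivial on $G_n=\overline{\Lambda_n}$ in the space $H_n$.
\end{proof}

\begin{definition}
Consider all finite convolution products of the point masses $\delta_g$, $g\in\Lambda$, and of the Haar probability measures of the six groups $X_i$, $X_{ij}$. Let $m$ be the sum of these countably many measures with positive summable weights. Put
$$
M=L^\infty(G,m),\qquad\Delta(f)(s,t)=f(st),\qquad\kappa(f)(s)=f(s^{-1}).
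$$
\end{definition}

We have $m*m\ll m$, the class of $m$ is invariant under inversion, and $m$ has an atom at the identity. So $M$ is a coinvolutive Hopf--von Neumann algebra. Its predual is the separable convolution algebra of all measures absolutely continuous with respect to $m$. Products of functions of one variable are total in $L^1$ of a product measure. Hence $M_*$ is generated, as a Banach algebra, by $\ell^1(\Lambda)$ and the six algebras $L^1(X_i)$, $L^1(X_{ij})$. For the same reason, the products $f_1*f_2*f_3$ with $f_i\in L^1(X_i)$ are total in
$$
J=L^1(G,m_1*m_2*m_3)\subset M_* .
$$
Note that $J^\perp$ is a proper weakly closed ideal of $M$.

\begin{prop}\label{split}
Every non-degenerate representation $\pi$ of $M_*$ is the direct sum of a representation vanishing on $J$ and a representation $\mu\mapsto\int\rho\,d\mu$, where $\rho$ is a continuous unitary representation of $G$.
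\end{prop}
\begin{proof}
Let $\pi$ act on $H$. For each of the six groups $X$, let $E_X$ be the projection onto the closed span of $\pi(L^1(X))H$. It is the strong limit of the image of an approximate unit of $L^1(X)$. On $E_XH$, the representation of $L^1(X)$ comes from a continuous representation $\rho_X$ of $X$. Since $L^1(X)$ is an ideal in the measure algebra of $X$, we have
\begin{equation}\label{local}
\pi(\mu)E_X=E_X\pi(\mu)=\Big(\int\rho_X\,d\mu\Big)E_X\quad\text{for all $\mu\in M_*$ carried by $X$}.
\end{equation}
Write $E_i$, $E_{ij}$ for these projections. Applying \eqref{local} for $X_{ij}$ to approximate units of $L^1(X_i)$ and $L^1(X_j)$, we get $E_{ij}\le E_i$ and $E_{ij}\le E_j$. Lemma \ref{heis}, again with approximate units, gives $(1-E_{ij})E_iE_jE_iE_jE_i=0$. For the projections $r=E_i-E_{ij}$ and $s=E_j-E_{ij}$ this says that $(rsr)^2=0$. So $rs=0$, that is,
$$
E_iE_j=E_jE_i=E_{ij}.
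$$

Put $E=E_1E_2E_3$. For each $i$, $E$ is the product of the projections of the two Heisenberg groups containing $X_i$. By \eqref{local}, it commutes with $\pi(\delta_g)$ for $g\in x_i(k_0)$, and so for all $g\in\Lambda$. For each of the six groups $X$, $\Lambda\cap X$ is dense in $X$. Thus $\pi(L^1(X))$ lies in the von Neumann algebra generated by $E_X$ and $\pi(\ell^1(\Lambda))$. It follows that $E$ commutes with $\pi(M_*)$.

For $f_i\in L^1(X_i)$ we have $E_1\pi(f_2)=E_{12}\pi(f_2)=\pi(f_2)E_{12}$. Hence
$$
\pi(f_1*f_2*f_3)=\pi(f_1)\pi(f_2)E_{12}E_3\pi(f_3)=\pi(f_1*f_2*f_3)E,
$$
and $\pi(J)$ vanishes on $(1-E)H$.

On $EH$, the representation $g\mapsto\pi(\delta_g)$ of $\Lambda$ agrees with $\rho_X$ on $\Lambda\cap X$ for each $X$. By Lemma \ref{extend} it extends to a continuous representation $\rho$ of $G$, and by density $\rho|_X=\rho_X$ on $EH$. So $\pi(\mu)=\int\rho\,d\mu$ on $EH$ for $\mu$ in $\ell^1(\Lambda)$ and in each $L^1(X)$. These generate $M_*$.
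\end{proof}

\begin{tm}\label{dual-is-WG}
$\hat M\simeq W^*(G)$ as coinvolutive Hopf--von Neumann algebras.
\end{tm}
\begin{proof}
If $\rho$ is a continuous unitary representation of $G$, then $\mu\mapsto\int\rho\,d\mu$ is unitary. Indeed, $\rho$ is a direct sum of representations on separable spaces, and for these the function $g\mapsto\rho(g)$ is a generator. By Proposition \ref{split}, every irreducible non-unitary representation of $M_*$ therefore vanishes on $J$. So $(M_*^\times)^\perp$ is contained in the proper ideal $J^\perp$, and $M_*^0=M_*^\times\ne\{0\}$.

A nonzero unitary representation cannot vanish on $J$. By Proposition \ref{split} again, the unitary representations of $M_*$ are exactly the integrals of continuous unitary representations of $G$. Proposition \ref{known}(i) now gives normal homomorphisms $W^*(G)\to\hat M$ and $\hat M\to W^*(G)$ which exchange $g$ and $\Phi_M(\delta_g)$ for $g\in\Lambda$. These elements generate the two algebras, so the maps are mutually inverse. Each $\delta_g$ is a character of $M$, and $\delta_g\circ\kappa=\delta_{g^{-1}}$. By Proposition \ref{known}(ii), $\Delta$ and $\kappa$ are preserved.
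\end{proof}

\begin{tm}\label{false}
The algebra $N=\hat M$ is nonzero, co-commutative and of type I, and $N_*^\times=\{0\}$. Consequently $\hat N=\{0\}$, and $N$ is a dual which is not reflexive.
\end{tm}
\begin{proof}
Identify $N$ with $W^*(G)$, and let $z_n$ be the central projection onto the $G_n$-fixed vectors. Then $\kappa(z_n)=z_n$ and $0\ne z_n\ne1$, and $z_n$ increases to $1$ by Lemma \ref{extend}. The algebra $z_nN=W^*(\prod_{p\le n}SL_3(\Q_p))$ is of type I, because reductive $p$-adic groups are \cite{bernstein}. So $N$ is of type I.

A finite-dimensional continuous unitary representation of $SL_3(\Q_p)$ has an open kernel. Being normal, the kernel contains all elementary matrices. Hence all such representations of $G_n$ are trivial. A $G_n$-fixed vector in a tensor product $H\otimes H'$ is a Hilbert--Schmidt intertwiner $T:\bar H\to H'$. The eigenspaces of $TT^*$ for nonzero eigenvalues are finite-dimensional and invariant, so they consist of fixed vectors; the same holds for $T^*T$. This shows that $\Delta(z_n)=z_n\otimes z_n$.

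For $g\in G$, the element $x=gz_n$ thus satisfies $\Delta(x)=x\otimes x$, $\kappa(x)=x^*$ and $x^*x=z_n$. So $\mu\mapsto\mu(gz_n)$ is a one-dimensional non-unitary representation of $N_*$. If $\mu\in N_*^\times$, then $\mu(g)=\lim_n\mu(gz_n)=0$ for every $g\in G$, and $\mu=0$.
\end{proof}

\begin{rem}
By Proposition \ref{known}(iii), $N$ is not the dual of a Kac algebra; in particular it is not $W^*(G')$ for any locally compact group $G'$. The non-degenerate representations of the separable algebra $C^*(M_*^0)$ are nevertheless exactly the continuous unitary representations of $G$. Such algebras are known as full host algebras; see \cite{gn}, where the analogous question is studied for a direct sum of countably many copies of $\mathbb R$.
\end{rem}

\section{\cst-algebraic version}\label{sec-cstar}

A {\it coinvolutive \cst-bialgebra} \cite[\S8]{kuz} is a \cst-algebra $A$ with a non-degenerate coassociative comultiplication $A\to M(A\otimes A)$ and a coinvolution $A\to A$, whose normal extensions make $N=A^{**}$ a coinvolutive Hopf--von Neumann algebra. Its dual is $\hat A=C^*(N_*^0)$. The algebra $M$ of Section \ref{sec-example} is not a second dual space, but this turns out not to matter.

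\begin{tm}\label{range}
For every coinvolutive Hopf--von Neumann algebra $M$ there is a coinvolutive \cst-bialgebra $A$ such that $\hat A\simeq C^*(M_*^0)$, with the same comultiplication and coinvolution. One can take for $A$ a direct sum of algebras of compact operators.
\end{tm}
\begin{proof}
If $M_*^0=\{0\}$, take $A=\{0\}$. Otherwise put $z=z_M\ne0$. By a module we mean a normal unital representation of $M$. Tensor products of modules are defined by $\Delta$, and conjugates by $m\bar\xi=\overline{\kappa(m)^*\xi}$, so that $\overline{H_1\otimes H_2}=\bar H_2\otimes\bar H_1$. Any two faithful modules have unitarily equivalent multiples of sufficiently large infinite cardinality. So there is a faithful module $H$ for which the set $\mathcal U$ of unitary module maps $H\otimes\bar H\to H\oplus zH$ is nonempty.

{\it The algebra $A$.} Let $\Sigma=\{a,d\}\cup\{c_u:u\in\mathcal U\}$. We use the letters $x,x^*$ for $x\in\Sigma$, and three more letters $b$, $b^*$ and $n=n^*$. Put
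$$
H_x=H,\quad H_{x^*}=\bar H\quad(x\in\Sigma),\qquad H_b=zH,\quad H_{b^*}=\overline{zH},\quad H_n=H\otimes\bar H.
$$
For a word $w$, let $H_w$ be the tensor product over its letters, with $H_\varnothing=\C$. Then $\overline{H_w}=H_{w^*}$. For each pair $x,y\in\Sigma$ we fix one rule, together with a unitary module map from $H_{xy^*}$ to the space of its right side:
\begin{align*}
c_ud^*&\to a\oplus b&&\text{with the map }u,\\
dc_u^*&\to a^*\oplus b^*&&\text{with the map }\bar u,\\
xy^*&\to n&&\text{with the identity map, for all other pairs.}
\end{align*}
This set of rules is stable under conjugation.

Let $N$ be the von Neumann algebra of bounded families $T_w\in B(H_w)$, indexed by all words, which respect the rules. This means that for $w=v\,xy^*v'$ the map of the rule carries $T_w$ to $\bigoplus_sT_{vsv'}$, where $s$ runs over the letters on its right side. Call a word reduced if no rule applies to it. Every bounded family indexed by the reduced words extends uniquely to an element of $N$. This is the simplest case of the diamond lemma \cite{bergman}, and is proved by induction on the length: rules shorten words, and two different places where a rule applies are disjoint, so each gives the operator obtained by applying both. Thus $N=A^{**}$, where $A$ is the direct sum of the algebras of compact operators on $H_w$ over all reduced $w$.

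Put $\Delta(T)_{v,w}=T_{vw}$, and let $\kappa(T)_{w^*}$ be the transpose of $T_w$. This makes $N$ a coinvolutive Hopf--von Neumann algebra; $\Delta$ is injective because of the empty word. We have $\kappa(A)=A$ and $N\bar\otimes N=M(A\otimes A)$. On bounded sets of $N\bar\otimes N$, strong* convergence implies strict convergence, so $\Delta$ is non-degenerate on $A$. Hence $A$ is a coinvolutive \cst-bialgebra.

Write $N=N_1\oplus\C$, where $\C$ corresponds to the empty word. Then $N_*$ is the unitization of $N_{1*}$. The action of $M$ on the modules $H_w$ is a normal unital embedding $j:M\to N_1$. Its preadjoint $q:N_{1*}\to M_*$ is a surjective *-homomorphism.

{\it Every representation $\rho$ of $N_{1*}$ factors through $q$.} For $\omega\in B(H_w)_*$ put $\omega_w(T)=\omega(T_w)$. If $x\in\Sigma$ and $\omega\in B(H)_*$, then by the third rule
$$
\omega_x*\omega_x^*=\omega_x*\omega_a^*=\omega_a*\omega_x^*=\omega_a*\omega_a^* .
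$$
So $(\omega_x-\omega_a)*(\omega_x-\omega_a)^*=0$, and $\rho(\omega_x)=\rho(\omega_a)$. Therefore every coefficient $T\in N_1$ of $\rho$ satisfies $T_x=T_a$ and $T_{xy^*}=T_{aa^*}=T_n$ for all $x,y\in\Sigma$. The first rule now gives
$$
u^*(T_a\oplus T_b)u=T_n\qquad\text{for all }u\in\mathcal U.
$$
The set $\mathcal U$ is stable under the unitaries of the commutant of $M$ on $H\oplus zH$. By the bicommutant theorem, $T_a$, $T_b$ and $T_n$ are the actions of one element of $M$. So there is a bounded linear map $\pi$ on $M_*$ with $\rho(\omega_x)=\pi(q\omega_x)$ for $x\in\Sigma\cup\{b,n\}$.

The functionals $\omega_n$ form a self-adjoint space, which $q$ maps onto $M_*$. Hence $\pi$ preserves the involution, and the same formula holds for the adjoint letters. Since $\omega_a*(\omega_a')^*$ is of the form $\omega''_n$, the map $\pi$ is multiplicative. The functionals attached to letters generate $N_{1*}$, so $\rho=\pi q$.

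{\it The dual of $A$.} One irreducible representation of $N_*$ is the character with kernel $N_{1*}$, which is not unitary. The others are the unital extensions of the representations $\pi q$ with $\pi$ irreducible. Such an extension has coefficients $j(\pi_{il})\oplus\delta_{il}$, so it is unitary exactly when $\pi$ is. Thus
$$
N_*^\times=q^{-1}(M_*^\times),\qquad(N_*^\times)^\perp=j\big((M_*^\times)^\perp\big)\oplus\C .
$$
Every element of this annihilator vanishes at the reduced word $b$, since $H_b=zH$. So $z_N\ne0$ and $N_*^0=q^{-1}(M_*^0)$. A non-degenerate representation of the ideal $N_*^0$ extends to $N_{1*}$, and so factors through $q$. Hence $q$ induces an isomorphism $C^*(N_*^0)\simeq C^*(M_*^0)$. As $j$ is multiplicative and commutes with $\kappa$, this isomorphism preserves the structure described in Proposition \ref{known}(ii).
\end{proof}

\begin{cor}
There is a coinvolutive \cst-bialgebra $A$ such that $\hat A$ is nonzero, separable, co-commutative and of type I, while $\hat{\hat A}=\{0\}$. In particular, $\hat A$ is not reflexive and is not isomorphic, as a bialgebra, to the \cst-algebra of a locally compact group.
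\end{cor}
\begin{proof}
Apply Theorem \ref{range} to the algebra $M$ of Section \ref{sec-example}, and use Theorem \ref{false}.
\end{proof}

\end{document}
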